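\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[Theorem]{Problem}
\newtheorem{remark}[Theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zh}{\hat{\mathbb{Z}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\rs}{\mathrm{s}}
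\newcommand{\rb}{\mathrm{b}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Non-abelian entanglements of elliptic curves beyond genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones and McMurdy found the four maximal non-abelian entanglement groups whose modular curves have genus zero. We show that in every genus a maximal non-abelian entanglement group has one of three shapes, and we determine all those of genus one. Six of these are fibered products over $S_3$, and the others form thirty infinite families of fibered products over $2$-groups. Assuming Serre's uniformity conjecture, we then determine, up to finitely many $j$-invariants, all non-CM elliptic curves over $\Q$ with a non-abelian entanglement. They make up seven one-parameter families, four of which do not come from any single non-abelian entanglement group.
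\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $\rho_E\colon G_K\to\GL_2(\Zh)$ be the representation on its torsion points. If $m_1$ and $m_2$ are coprime, the image of $\rho_E$ modulo $m_1m_2$ is the fibered product of its images modulo $m_1$ and $m_2$ over the Galois group of the \emph{entanglement} $K(E[m_1])\cap K(E[m_2])$. The following problem was posed by Brau and Jones \cite{BJ} and taken up by Jones and McMurdy \cite{JM}.

\begin{problem}\label{prob}
Which elliptic curves over $K$ have an entanglement that is non-abelian over $K$?
\end{problem}

As in \cite{JM}, an open subgroup $G\subseteq\GL_2(\Zh)$ is a \textbf{non-abelian entanglement group} if, for some coprime $m_1,m_2$, its reduction $G(m_1m_2)$ is a fibered product of $G(m_1)$ and $G(m_2)$ over a non-abelian common quotient. It is \textbf{maximal} if no larger group has this property. The \textbf{genus} of $G$ is that of the modular curve $X_G$ attached to $\pm G$. The main theorem of \cite{JM}, proved with a computer search, says that up to conjugacy there are four maximal non-abelian entanglement groups of genus zero, called $G_6$, $G_{10}$, $G_{15}$ and $G_{18}$. By Faltings' theorem, the only other genus in which $X_G(K)$ can be infinite is genus one. Our main theorem settles that case. Two constructions are needed to state it.

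We write $g_p$ for the $p$-adic component of $g\in\GL_2(\Zh)$, and $H_{\SL_2}$ for the elements of determinant one in a group $H$. The dihedral group of order $2n$ is $D_n$. For an odd prime $\ell$, a homomorphism to $D_\ell=\F_\ell\rtimes\{\pm1\}$ is a pair $(c,\ve)$ consisting of a cocycle and a character. Given a finite set $\Sigma$ of at least two primes, and for each $p\in\Sigma$ an open subgroup $P_p\subseteq\GL_2(\Z_p)$ and a surjection $\psi_p=(c_p,\ve_p)\colon P_p\to D_\ell$, we form the group
\begin{equation}\label{dihedral}
\Big\{g\in\GL_2(\Zh):\ g_p\in P_p\text{ for }p\in\Sigma,\ \text{ the }\ve_p(g_p)\text{ are all equal},\ \sum_{p\in\Sigma}c_p(g_p)=0\Big\}.
\end{equation}

Let $N_\ns(p)$, $N_\rs(p)$, $S_4(p)$ and $Q_8(3)$ denote the full preimages in $\GL_2(\Z_p)$ of the normalizers of the non-split and split Cartan subgroups, of $S_4\subseteq\PGL_2(\F_p)$, and of $Q_8\subseteq\SL_2(\F_3)$. For $p=3$ we use the Cartan subgroups containing $\sm0{-1}10$ and $\sm100{-1}$. Each of $\GL_2(\Z_2)$, $\GL_2(\Z_3)$, $S_4(p)$ and $N_\ns(5)$ maps onto $S_3$ through its image in $\PGL_2(\F_p)$, uniquely up to conjugacy. We also need four surjections of level $9$. On $\cB=\{\sm ab{3c}d\in\GL_2(\Z_3)\}$ put
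\[
\psi^0=(c/a,\ a/d),\qquad \psi^\rb=(b/d-c/a,\ a/d)\pmod 3 .
\]
Let $\psi^\ns\colon N_\ns(3)\to S_3$ and $\psi^\rs\colon N_\rs(3)\to S_3$ be the surjections, unique up to conjugacy, that send $I+3\sm abcd$ to $b-c\in\F_3$ and to $a-d\in\F_3$ respectively. Table \ref{tab1} defines ten groups of the form \eqref{dihedral} with $\ell=3$ and $|\Sigma|=2$. The four on the left are those of \cite{JM}.

\begin{table}[ht]
\[
\begin{array}{c|l||c|l}
G_6&\GL_2(\Z_2),\ \GL_2(\Z_3)&G_{10}^\ns&\GL_2(\Z_2),\ N_\ns(5)\\
G_{10}&\GL_2(\Z_2),\ S_4(5)&G_{14}&\GL_2(\Z_2),\ S_4(7)\\
G_{15}&\GL_2(\Z_3),\ S_4(5)&G_{18}^\rb&\GL_2(\Z_2),\ (\cB,\psi^\rb)\\
G_{18}&\GL_2(\Z_2),\ (\cB,\psi^0)&G_{18}^\ns&\GL_2(\Z_2),\ (N_\ns(3),\psi^\ns)\\
&&G_{18}^\rs&\GL_2(\Z_2),\ (N_\rs(3),\psi^\rs)\\
&&G_{21}&\GL_2(\Z_3),\ S_4(7)
\end{array}
\]
\caption{Fibered products over $S_3$ of genus zero (left) and genus one (right)}\label{tab1}
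\end{table}

For the second construction, let $\mu\subset\C^\times$ be the group of roots of unity of $2$-power order, and put
\[
W=\sm0110,\qquad \Pi=\langle \mu,\ \diag(i,-i),\ W\rangle=\mu Q_8\subset\GL_2(\C),\qquad \pi\colon\Pi\to\sV=\Pi/\mu\simeq\F_2^2 .
\]
Let $\cI\subset\GL_2(\Z_2)$ consist of the matrices that are upper triangular modulo $2$. The group $\cI_{\SL_2}$ is topologically generated by $T=\sm1101$ and $U=\sm1021$. Let $\nu_{xy}$ be its character with $T\mapsto i^x$ and $U\mapsto i^y$. These all exist: $\nu_{12}$ is the restriction of the abelianization map of $\SL_2(\Z_2)$, which we also call $\nu_{12}$, and conjugation by $\sm0120$ exchanges $T$ and $U$. For $\nu\in\{\nu_{12},\nu_{10},\nu_{01},\nu_{21}\}$, let $R_\nu=\GL_2(\Z_2)$ if $\nu=\nu_{12}$ and $R_\nu=\cI$ otherwise. Define a homomorphism with image $D_4$ by
\[
\tau_\nu\colon R_\nu\to\Pi,\qquad \tau_\nu\big(g\cdot\diag(1,d)\big)=\diag(\nu(g),\nu(g)^{-1})\,W^{(d-1)/2}\qquad(\det g=1).
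\]
Now let $p$ be an odd prime, $P\subseteq\GL_2(\Z_p)$ an open subgroup, $\tau\colon P\to\Pi$ a homomorphism with non-abelian image, and $\eta\colon\Zh^\times\to\mu$ a character trivial on $\Z_p^\times$. (All such maps are continuous with finite image.) Put
\begin{equation}\label{nilpotent}
G(\nu,\tau,\eta)=\{g\in\GL_2(\Zh):\ g_2\in R_\nu,\ g_p\in P,\ \tau(g_p)=\eta(\det g)\,\tau_\nu(g_2)\}.
\end{equation}
A \emph{family} of such groups is obtained by fixing $\nu$ and the conjugacy class of $(P,\pi\circ\tau)$.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c|c}
&P&\nu&\text{condition on }\tau(P_{\SL_2})&\tau(P)&\text{families}\\\hline
\text{(a)}&N_\ns(3)&\text{any}&\text{does not centralize $W$ if }\nu=\nu_{10}&D_4&22\\
\text{(b)}&Q_8(3)&\nu\ne\nu_{21}&\text{none}&Q_8&3\\
\text{(c)}&N_\rs(3)&\nu\ne\nu_{21}&\text{diagonal}&D_4&3\\
\text{(d)}&N_\ns(5)&\nu_{12}&\text{diagonal}&M_{16}&2
\end{array}
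\]
\caption{Fibered products over $2$-groups; here $M_{16}=\langle x,y\mid x^8=y^2=1,\ yxy=x^5\rangle$}\label{tab2}
\end{table}

\begin{Theorem}\label{main}
Up to conjugacy, the maximal non-abelian entanglement groups of genus one are exactly the following.
\begin{enumerate}
\item The six groups $G_{10}^\ns$, $G_{14}$, $G_{18}^\rb$, $G_{18}^\ns$, $G_{18}^\rs$ and $G_{21}$.
\item The groups $G(\nu,\tau,\eta)$ with $(P,\nu,\tau)$ as in Table \ref{tab2} and
\begin{equation}\label{nondeg}
\eta^{p-1}\ne1\quad\text{or}\quad\tau(P)=\tau_\nu(R_\nu).
\end{equation}
They form thirty families, each containing infinitely many conjugacy classes.
\end{enumerate}
The common quotient is $S_3$ in (1). In (2), the common quotient of the $p$-adic and prime-to-$p$ parts is $\tau(P)$. Those curves $X_G$ in (1) and (2) that are defined over $\Q$ have finitely many rational points.
\end{Theorem}

The curves $X_{G_{14}}$ and $X_{G_{21}}$ are defined over $\Q(\sqrt{-7})$. The other four curves in (1) are defined over $\Q$, and Section \ref{sec:models} gives their equations and $j$-maps. The proof of Theorem \ref{main} needs no computer search, and it recovers the genus zero list along the way. It rests on the following description, valid in every genus.

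\begin{Theorem}\label{allgenera}
Every maximal non-abelian entanglement group is of one of three types.
\begin{enumerate}
\item \emph{Icosahedral:} it is defined by the fibered product over $A_5$ of the preimages of two subgroups $A_5\subset\PGL_2(\F_p)$ and $A_5\subset\PGL_2(\F_q)$.
\item \emph{Dihedral:} it has the form \eqref{dihedral}, where $P_p$ contains the scalars and $\psi_p$ extends to no larger subgroup of $\GL_2(\Z_p)$. For $p\neq\ell$, the group $P_p$ is the preimage of a subgroup of $\PGL_2(\F_p)$ that is dihedral or isomorphic to $S_4$.
\item \emph{Nilpotent:} it equals $\{(x,y)\in P\times Q:\tau(x)=\phi(y)\}$. Here $p$ is odd, $P\subset\GL_2(\Z_p)$ is the preimage of a dihedral subgroup of $\PGL_2(\F_p)$ of order divisible by $4$, the group $Q\subseteq\prod_{q\ne p}\GL_2(\Z_q)$ is open and contains $-I$, and $\tau$, $\phi$ are homomorphisms to $\Pi$ with non-abelian images.
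\end{enumerate}
In each genus there are only finitely many groups of the first two types.
\end{Theorem}

One might expect from Theorem \ref{main} that $G_6$, $G_{10}$ and $G_{18}$ account for all infinite families in Problem \ref{prob} over $\Q$. They do not. Let $j_6,j_{10},j_{18}\in\Q(t)$ be the $j$-maps of their modular curves, computed in \cite{BJ,JM}, and put
\[
J(u)=\frac{64(4u^3+1)^3}{u^3},\qquad u_\pm(t)=\frac{\pm12t^2}{(1\mp3t^2)^2}.
\]
Let $\mathcal J\subset\Q$ be the set of finite values on $\mathbb P^1(\Q)$ of the seven functions
\[
j_6,\quad j_{10},\quad j_{18},\quad J(u_+),\quad J(u_-),\quad J(1/u_+),\quad J(1/u_-).
\]
For $E/\Q$, let $\Sigma(E)$ be the set of primes $p$ for which $\Q(E[p^a])\cap\Q(E[m])$ is non-abelian for some $a$ and some $m$ prime to $p$.

\begin{Theorem}\label{overQ}
Let $E$ range over the elliptic curves over $\Q$ without complex multiplication.
\begin{enumerate}
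\item Apart from finitely many $j$-invariants, every $E$ with $j(E)\in\mathcal J$ has a non-abelian entanglement.
\item Let $N\ge1$. Apart from finitely many $j$-invariants, every $E$ that has a non-abelian entanglement and satisfies $\Sigma(E)\subset[1,N]$ has $j(E)\in\mathcal J$.
\end{enumerate}
In particular, if Serre's uniformity conjecture holds over $\Q$, then outside a finite set of $j$-invariants, $E$ has a non-abelian entanglement if and only if $j(E)\in\mathcal J$.
\end{Theorem}

Parts (1) and (2) are unconditional. We do not know how to remove the bound $N$ without the conjecture, and we do not determine the finite exceptional sets.

\begin{remark}
The group $G_6$ is due to Brau and Jones \cite{BJ}, and $G_{18}^\rb$ appears under the name $G_{18,2}$ in an application in \cite{JM}. That paper also notes that in positive genus the level of a maximal group $G$ can exceed the level of $G_{\SL_2}$, as happens in Theorem \ref{main}(2). Daniels and Morrow \cite{DM} classified the infinite families over $\Q$ with an unexplained entanglement between $\Q(E[p])$ and $\Q(E[q])$, for primes $p$ and $q$. Arranging modular curves into families of twists by characters of the determinant is an idea found in work of Rakvi \cite{Ra}, Zywina \cite{Z2} and Karabiyik \cite{Ka}. Zywina also computed a list of $454$ groups which, under the uniformity conjecture, determines $\rho_E(G_\Q)_{\SL_2}$ for all but finitely many $j$-invariants. We borrow his finiteness argument and his use of the Kronecker--Weber theorem, but we do not use the list.
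\end{remark}

Section \ref{sec:types} proves Theorem \ref{allgenera} by means of a primitive permutation action. Section \ref{sec:list} derives the list in Theorem \ref{main} from a genus formula for fibered products. Section \ref{sec:models} treats models and rational points, and Section \ref{sec:Q} proves Theorem \ref{overQ}.

\section{Reducing to three types of fibered product}\label{sec:types}

We regard $\GL_2(\Z_p)$ as a subgroup of $\GL_2(\Zh)$. For an open subgroup $G$, let $G_p$ and $G^p$ be its projections to $\GL_2(\Z_p)$ and to $\prod_{q\neq p}\GL_2(\Z_q)$, and let $\ol G_p$ be its image in $\PGL_2(\F_p)$. The closed commutator subgroup of $H$ is $H'$, and $\sgn$ is the sign character of $\GL_2(\F_2)\simeq S_3$. We use Dickson's classification \cite[\S2]{Se}: a subgroup of $\PGL_2(\F_p)$ lies in a Borel subgroup, contains $\PSL_2(\F_p)$, or is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.

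\subsection{Lemmas on fibered products}
By Goursat's lemma, $G$ is the fibered product of $G_p$ and $G^p$ over $\Gamma_p=G_p/(G\cap\GL_2(\Z_p))$. Put
\[
\Sigma(G)=\{p:\Gamma_p\text{ is non-abelian}\}=\{p:G_p'\not\subseteq G\}.
\]
Thus $\Sigma(E)=\Sigma(\rho_E(G_\Q))$.

\begin{lemma}\label{sigma}
Let $G\subseteq\GL_2(\Zh)$ be open.
\begin{enumerate}
\item $G$ is a non-abelian entanglement group if and only if $\Sigma(G)\ne\emptyset$, and then $|\Sigma(G)|\ge2$.
\item Every $p\in\Sigma(G)$ divides the width of some cusp of $X_G$.
\item If $p\ge7$ and $\ol G_p\supseteq\PSL_2(\F_p)$, then $p\notin\Sigma(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ contains $G_q'$ for all $q$ in a set of primes, then it contains the commutator subgroup of its projection to that set. The common quotient for that set and its complement is then abelian. This gives (1).

Suppose that $p$ does not divide the least common multiple $n$ of the cusp widths. The closed group $\pm G$ contains $T^n$ and its transpose, so it contains $\SL_2(\Z_p)$. Hence $G$ contains a subgroup of index at most $2$ in $\SL_2(\Z_p)$. Any such subgroup contains $\GL_2(\Z_p)'$, which proves (2).

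In (3) we have $G_p'=\SL_2(\Z_p)$, and every non-trivial finite quotient of this group maps onto $\PSL_2(\F_p)$. The latter is not a composition factor of $G^p$, so $\Gamma_p$ is abelian.
\end{proof}

A \emph{commutator form} on a profinite group $H$ is a map $\omega(x,y)=c([x,y])$, where $c\colon H'\to\F_2$ is a homomorphism invariant under conjugation by $H$. It is bi-additive and alternating, and its radical contains the center of $H$.

\begin{proposition}\label{relations}
Let $G$ be a non-abelian entanglement group. There is a non-abelian entanglement group $M\supseteq G$, with $M_p=G_p$ for all $p$, such that one of the following holds for $\Sigma=\Sigma(M)\subseteq\Sigma(G)$.
\begin{enumerate}
\item For two primes $p,q\in\Sigma$, the groups $\ol G_p$ and $\ol G_q$ are isomorphic to $A_5$, and the image of $M$ in their product is the graph of an isomorphism.
\item There are surjections $(c_p,\ve_p)\colon G_p\to V\rtimes C$, for $p\in\Sigma$, such that on $M$ the $\ve_p$ agree and $\sum c_p=0$. The group $V\rtimes C$ is $D_\ell$ for an odd prime $\ell$, or it is $\F_4\rtimes\F_4^\times\simeq A_4$.
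\item For $p\in\Sigma$, the group $M\cap G_p'$ has index $2$ in $G_p'$, and the resulting non-zero commutator forms $\omega_p$ on $G_p$ satisfy $\sum\omega_p=0$ on $M$. For odd $p\in\Sigma$, the group $\ol G_p$ is dihedral of order divisible by $4$, and $\omega_p$ comes from the non-zero alternating form on its abelianization $\F_2^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D=\prod_pG_p'$ and $H=GD\supsetneq G$. Let $M$ be a maximal subgroup of $H$ containing $G$. It does not contain $D$, so $|\Sigma|\ge2$. The group $H$ acts on $H/M$ through a primitive permutation group $\ol H$. The images $V_p$ of the $G_p'$ are normal in $\ol H$, they commute with one another, and $V_p\ne1$ exactly when $p\in\Sigma$. A non-trivial normal subgroup of a primitive group is transitive, and a transitive group with transitive centralizer is regular. So each $V_p$ with $p\in\Sigma$ is regular and is a minimal normal subgroup. If one of them is abelian, it is its own centralizer, and they all coincide.

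Suppose that they are non-abelian, and take distinct $p,q\in\Sigma$. Then $V_p$ is a non-abelian chief factor of $G_p$. By Dickson's classification it is $A_5$ or $\PSL_2(\F_p)$, and $G_p$ acts on it through a faithful action of $\ol G_p$. The orbit maps of the base point give an $M$-equivariant isomorphism $V_p\simeq V_q$. Therefore both groups are $A_5$, and $M$ identifies $\ol G_p$ with $\ol G_q$. One of the two primes is not $5$, so (1) holds.

Now suppose that the $V_p$ with $p\in\Sigma$ equal an elementary abelian $\ell$-group $V$. Then $\ol H=V\rtimes C$, where $C$ is the image of $M$ and acts faithfully and irreducibly on $V$. Write the map $H\to\ol H$ as $(c,\ve)$. Since $G_p'$ maps onto $V$, the map $\ve$ factors through a surjection $\ve_p\colon G_p\to C$ for every $p\in\Sigma$. It kills $G_p'$, so $C$ is abelian, hence cyclic of order prime to $\ell$.

Assume $C\ne1$. An abelian group acting on $V$ through $C$ has vanishing cohomology in $V$. By inflation and restriction,
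\begin{equation}\label{infres}
H^1(G_p,V)\simeq\Hom_{G_p}(G_p',V),\qquad H^1(H,V)\simeq\Hom_H(D,V).
\end{equation}
So $c|_{G_p'}$ extends to a cocycle $c_p$ on $G_p$, and $c-\sum c_p$ is a coboundary, which we absorb into one of the $c_p$. Take $p\in\Sigma$ with $p\ne\ell$. The group $V\rtimes C$ has trivial center and no non-trivial normal $p$-subgroup, so it is a quotient of $\ol G_p$. Dickson's classification leaves two options. Either $V\rtimes C=D_\ell$ and $\ol G_p$ is dihedral or $S_4$, or $V\rtimes C=A_4\simeq\ol G_p$. This is (2).

Assume finally $C=1$. Then $V=\F_\ell$ and $M=\ker c$. The forms $\omega_p(x,y)=c([x,y])$ on $G_p$ are non-zero for $p\in\Sigma$, and their sum vanishes on $H$ because $c$ kills $H'$. For $p\ne\ell$ in $\Sigma$, the form $\omega_p$ factors through $\ol G_p$, which therefore has a quotient $\F_\ell^2$. By Dickson's classification, $\ell=2$ and $\ol G_p$ is dihedral of order divisible by $4$. This is (3).
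\end{proof}

\subsection{Proof of Theorem \ref{allgenera}}
Let $G$ be maximal, so that $G=M$ in Proposition \ref{relations}. In case (1) it lies in, and so equals, a group of icosahedral type.

Suppose that case (2) holds with $A_4$. For $p\in\Sigma$, the group $\ol G_p$ is $A_4$ if $p$ is odd and is cyclic of order $3$ if $p=2$. Its normalizer in $\PGL_2(\F_p)$ is $S_4$ or $S_3$, and $\ve_p$ extends to a surjection from this normalizer onto $S_3$. The fibered product of two such surjections contains $G$ properly, which contradicts maximality.

In case (2) with $D_\ell$, the group $G$ lies in a group \eqref{dihedral}. Every such group has $\Gamma_p=D_\ell$ for $p\in\Sigma$, and it grows when some $\psi_p$ is extended. The map $\psi_p$ always extends to the scalars, and for $p\ne\ell$ it extends to the preimage of $\ol G_p$. So $G$ is of dihedral type.

In case (3), let $p$ be any odd prime in $\Sigma(G)$. The group $\Gamma_p'$ has order $2$, so $\Gamma_p$ is nilpotent, and $\Gamma_p/Z(\Gamma_p)\simeq\F_2^2$. Every proper quotient of $\Gamma_p$ is abelian, since the fibered product over it contains $G$ properly. Hence $\Gamma_p$ is a $2$-group with cyclic center, and a faithful irreducible representation embeds it in $\Pi$. We obtain maps $\tau\colon G_p\to\Pi$ and $\phi\colon G^p\to\Pi$ whose fibered product is $G$. The map $\tau$ factors through $G(p)$, and the center $\mu$ of $\Pi$ is divisible. So $\tau$ extends to the preimage $P$ of $\ol G_p$, and $\phi$ extends to $Q=\pm G^p$. The new fibered product meets $\GL_2(\Z_p)$ in $\ker\tau$, which does not contain $G_p'$. By maximality it equals $G$.

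A group of the first two types contains the scalars, and it contains $\GL_2(\Z_q)$ for $q\notin\Sigma(G)$. There are finitely many congruence subgroups of each genus \cite{Th}. Together with Lemma \ref{sigma}(2), this shows that such a group contains an open subgroup depending only on its genus. The finiteness follows. \qed

\begin{remark}
The group $A_5$ and every $D_\ell$ do occur. Take $p,q\geq7$, and glue either two icosahedral groups over $A_5$, or $N_\ns(p)$ and $N_\ns(q)$ over $D_\ell$ with $p\equiv q\equiv-1\pmod\ell$. By Lemma \ref{sigma}, any non-abelian entanglement group containing the result has the same projections at $p$ and $q$. Since $A_5$ and $D_\ell$ have no proper non-abelian quotient, the two groups are equal.
\end{remark}

\section{The groups of genus at most one}\label{sec:list}

\subsection{The genus of a fibered product}
An open subgroup $Q\ni-I$ of a product of some of the groups $\GL_2(\Z_q)$ has a modular curve $X_Q$. Its \emph{signature} $(d,e_2,e_3,c)$ lists its degree over the $j$-line and its numbers of elliptic points of orders $2$ and $3$ and of cusps. Its genus $g$ satisfies
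\begin{equation}\label{genus}
12(g-1)=d-3e_2-4e_3-6c .
\end{equation}
To an elliptic point or cusp $y$ we attach the usual element $s_y$, $u_y$ or $t_y$ of $Q$. It is an $\SL_2(\Z)$-conjugate of $\sm0{-1}10$, of $\sm0{-1}1{-1}$, or of $T^w$ with $w$ the width of $y$. When $g=0$, these elements can be chosen so that, together with $-I$, they topologically generate $Q_{\SL_2}$.

Let $P\subseteq\GL_2(\Z_p)$ and $Q\subseteq\prod_{q\ne p}\GL_2(\Z_q)$ be open subgroups containing $-I$. Let $\tau\colon P\to\Lambda$ and $\phi\colon Q\to\Lambda$ be homomorphisms to a finite group with $\tau(-I)=\phi(-I)$ and $\tau(P)\phi(Q)=\Lambda$. For $a,b\in\Lambda$, let $f(a,b)$ be the reciprocal of the size of the conjugacy class of $a$ if $b$ is conjugate to $a$, and $0$ otherwise. For cusps $x$ of $X_P$ and $y$ of $X_Q$, let $o_x$ and $o_y$ be the orders of $\tau(t_x)$ and $\phi(t_y)$.

\begin{lemma}\label{formula}
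If $g$ is the genus of the fibered product of $\tau$ and $\phi$, then $g-1$ is a positive multiple of
\[
\cE=\frac{d(P)d(Q)}6-\frac12\sum_{x,y}f(\tau(s_x),\phi(s_y))-\frac23\sum_{x,y}f(\tau(u_x),\phi(u_y))-\sum_{x,y}\frac1{o_xo_y}.
\]
The three sums run over pairs of elliptic points of order $2$, of elliptic points of order $3$, and of cusps.
\end{lemma}

\begin{proof}
The group $P\times Q$ acts transitively on $\Lambda$ by $(a,b)z=\tau(a)z\phi(b)^{-1}$, and the stabilizer of $1$ is the fibered product. This action defines a cover of degree $|\Lambda|$ of $X_P\times_{X(1)}X_Q$. Its geometric components belong to conjugate subgroups, so they all have genus $g$.

The two levels are coprime, so the elliptic points and cusps of the base are the pairs $(x,y)$ in the statement. The map $z\mapsto azb^{-1}$ has $|\Lambda|f(a,b)$ fixed points, which counts the elliptic points of the cover. At a cusp, $o_x$ is a power of $p$ and $o_y$ is prime to $p$, so every cycle has length $o_xo_y$. Now sum \eqref{genus} over the components and divide by $6|\Lambda|$.
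\end{proof}

For the rest of this section, $G$ is a maximal non-abelian entanglement group of genus at most one. For $p\in\Sigma(G)$ (odd in the nilpotent case), Theorem \ref{allgenera} and its proof write $G$ as a fibered product inside some $P\times Q$. Then
\begin{equation}\label{sides}
X_P\text{ and }X_Q\text{ have genus zero.}
\end{equation}
Otherwise $X_G$ would be an unramified cover of one of them, and its cusp widths would be all powers of $p$ or all prime to $p$. This contradicts Lemma \ref{sigma}. We write $(d,e_2,e_3,c)$ for the signature of $X_Q$, so that $d=3e_2+4e_3+6c-12$.

By \cite{CP}, a congruence subgroup of genus zero and prime level $p\ge11$ is icosahedral of level $11$ or lies in a Borel subgroup of level $13$. So an icosahedral $G$ would involve the primes $11$ and $5$, with signatures $(11,3,2,1)$ and $(1,1,1,1)$. This gives $\cE=\frac{11}6-\frac1{10}-\frac1{15}-\frac15>0$, so the icosahedral type does not occur. It also follows that $p\le7$ whenever the image $\ol P$ of $P$ in $\PGL_2(\F_p)$ is dihedral or $S_4$. Table \ref{tab3} lists the genus zero signatures for $p\in\{5,7\}$ when $\ol P$ is $S_4$ or dihedral of order divisible by $4$. They are found by counting fixed points on cosets.

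\begin{table}[ht]
\[
\begin{array}{c|c||c|c}
\ol P\cap\PSL_2(\F_5)&\text{signature}&\ol P\cap\PSL_2(\F_7)&\text{signature}\\\hline
A_4&(5,1,2,1)&S_4&(7,3,1,1)\\
D_3&(10,2,1,2)&D_4&(21,5,0,3)\\
D_2&(15,3,0,3)&D_3&(28,4,1,4)\\
\Z/2\Z&(30,2,0,6)&D_2&(42,6,0,6)
\end{array}
\]
\caption{Signatures of $X_P$; the last three rows have $\ol P$ dihedral}\label{tab3}
\end{table}

\begin{lemma}\label{small}
In Lemma \ref{formula}, let $X_P$ be as in Table \ref{tab3} and let $X_Q$ have genus zero and degree $d$. Put $\kappa=1$ for $p=5$ and $\kappa=5/3$ for $p=7$. Suppose that for all $z\in\Lambda$,
\[
\sum_xf(\tau(s_x),z)\le\kappa\,c(P),\qquad\sum_xf(\tau(u_x),z)\le c(P).
\]
(This is automatic when $\ol P$ is dihedral.) If $\cE\le0$, then $d\le3$. If moreover $d=3$, then every $o_y$ is $1$, and the first bound is attained at every $z=\phi(s_y)$.
\end{lemma}

\begin{proof}
We have $d(P)=p\,c(P)$. Using $d=3e_2+4e_3+6c-12$ and $e_2\le d$, we get
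\[
\frac{\cE}{c(P)}\ge\frac{pd}6-\frac{\kappa e_2}2-\frac{2e_3}3-\sum_y\frac1{o_y}\ \ge\ \frac{2d}3-2+\sum_y\Big(1-\frac1{o_y}\Big).\qedhere
\]
\end{proof}

Note that a modular curve of degree $3$ has $e_2>0$ and $e_3=0$.

\subsection{Groups of dihedral type}

\begin{proposition}\label{dihlist}
If $G$ is of dihedral type, it is conjugate to a group in Table \ref{tab1}. The groups in that table have the stated genera.
\end{proposition}

\begin{proof}
A prime $p\ne\ell$ in $\Sigma$ is at most $7$, and $\ell$ divides $p^2-1$. So $\ell=3$ and $\Sigma\subseteq\{2,3,5,7\}$. If $2\in\Sigma$, then $P_2=\GL_2(\Z_2)$ and $\psi_2$ is reduction modulo $2$. For $p\in\{5,7\}$ the group $\ol P_p$ is $S_4$ or $D_6$, since a surjection from $D_3$ would extend to $D_6$. By \eqref{infres}, two homomorphisms $P_p\to S_3$ that agree on $(P_p)_{\SL_2}$ are conjugate as soon as one is surjective. We will use this to identify $\psi_3$.

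Apply Lemma \ref{formula} with $\tau=\psi_p$, $Q=G^p$ and $\phi=(-\sum_{q\neq p}c_q,\ve)$. A superscript $0$ or $1$ on $e_2$, $e_3$ or $c$ counts the points whose attached element has trivial or non-trivial image under $\phi$.

\smallskip\noindent\emph{Case 1: $\Sigma$ contains a prime $p\in\{5,7\}$.} The elements $\psi_p(u_x)$ have order $3$, the elements $\psi_p(t_x)$ are trivial, and the orders of the $\psi_p(s_x)$ are listed below. Thus Lemma \ref{small} applies. If $d=3$, it forces $\phi(s_y)=\phi(t_y)=1$ for all $y$. Then $\phi$ is trivial on $Q_{\SL_2}\supseteq Q'$, which is absurd. So $d\le2$. Consequently $\Sigma\setminus\{p\}\subseteq\{2,3\}$, and $P_3=\GL_2(\Z_3)$ if $3\in\Sigma$.

For $\Sigma\setminus\{p\}=\{2\}$, $\{3\}$, $\{2,3\}$, the tuple $(d,e_2^0,e_2^1,e_3^1,\sum1/o_y)$ is respectively
\[
(1,0,1,1,\tfrac12),\qquad(1,1,0,1,\tfrac13),\qquad(2,0,0,1,\tfrac13).
\]
In the last case $e_3^1=1$ because $c_2$ takes opposite values at the two elliptic points, while $c_3$ takes equal values. The values of $\cE$ are as follows.
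\[
\begin{array}{c|c|c||c|c|c}
p&\ol P_p&\text{orders of }\psi_p(s_x)&\{2\}&\{3\}&\{2,3\}\\\hline
5&S_4&1&-1/3&-2/3&2/3\\
5&D_6&2,2&0&2/3&7/3\\
7&S_4&1,2,2&0&0&5/3\\
7&D_6&2,2,2,2&5/3&3&23/3
\end{array}
\]
The negative entries give $G_{10}$ and $G_{15}$. The zero entries give $G_{10}^\ns$, $G_{14}$ and $G_{21}$.

\smallskip\noindent\emph{Case 2: $\Sigma=\{2,3\}$.} Take $p=2$, so that $X_Q=X_{P_3}$, and put $S=(P_3)_{\SL_2}$. Lemma \ref{formula} gives
\begin{equation}\label{budget}
6\cE=3e_2^0+2e_2^1+4e_3^0+2e_3^1+3c^0+5c^1-12\le0 .
\end{equation}

Suppose first that $\psi_3(S)=S_3$. The image of $S$ in $\PSL_2(\F_3)$ has a subgroup of index $2$, so it has order $2$ or $4$, and $e_3=0$. Since $\psi_3$ defines a connected $S_3$-cover of the line, $e_2^1$ is positive and even, and either $e_2^1\ge4$ or $c^1\geq1$. If $e_2^1\ge4$, then \eqref{budget} gives $e_2=4$, $c=1$ and $d=6$. This is impossible, as cusp widths are powers of $3$.

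Hence $e_2^1=2$, $c^1=1$ and $d=3e_2^0+6c^0$ with $e_2^0+c^0=1$. So $\cE=0$, and $S$ is the preimage of $Q_8$ or of a cyclic group of order $4$. An $S_3$-cover of the line with branching $(2,2,3)$ is determined by its branch points. For each value of $d$, the choices of $S$ and of the branch points are permuted transitively by $\SL_2(\Z_3)$. The maps $\psi^\ns$ and $\psi^\rs$ have this branching, since $\psi^\ns$ kills $\sm0{-1}10$ and $\psi^\rs$ kills $T^3$. So we may assume that $\psi_3$ agrees with one of them on $S$. Then $P_3$ preserves the linear form $b-c$, or $a-d$, up to sign, and therefore lies in $N_\ns(3)$, or $N_\rs(3)$. As $\psi_3$ does not extend, $G$ is $G_{18}^\ns$ or $G_{18}^\rs$.

Suppose next that $\psi_3(S)$ has order $3$. Then $e_2^1=0$ and $e_3^1+c^1\ge2$. If $e_3=0$, then \eqref{budget} gives $c=2$, $e_2=0$ and $d=0$. So $e_3>0$. The inequality also gives $d\le12$, with equality only if $e_2=e_3^0=c^1=0$ and $(e_3,c)=(3,2)$. If $S$ maps onto $\SL_2(\F_3)$, then its index is $1$ or at least $27$, because $\mathfrak{sl}_2(\F_3)$ is irreducible. In this case $G=G_6$. Otherwise we may assume $P_3\subseteq\cB$, and $d$ is $4$ or $12$.

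If $d=12$, the two cusps have widths $3$ and $9$, and $\psi_3$ defines the unique cyclic cubic cover branched at the three elliptic points. The map $\GL_2(\Z_3)\to S_3$ defines the same cover. So $\psi_3$ extends, a contradiction.

If $d=4$, then $S$ is generated by $-I$, $T$ and $\sm1031$. So $P_3=\cB$ and $c_3=\lambda b/d+\lambda'c/a$ on $\sm ab{3c}d$, for some $\lambda,\lambda'\in\F_3$. This cocycle takes the values $\lambda$ and $\lambda'$ at the two parabolic generators, and $\lambda'-\lambda$ at the elliptic element $\sm1{-1}3{-2}$. Up to sign there are four choices of $(\lambda,\lambda')$. The choice $(1,0)$ extends to $\GL_2(\Z_3)$. The choices $(0,1)$, $(1,-1)$ and $(1,1)$ give $6\cE=-2$, $0$ and $2$. The first two of these are $G_{18}$ and $G_{18}^\rb$.
\end{proof}

\subsection{Groups of nilpotent type}
Call $G(\nu,\tau,\eta)$ \emph{non-degenerate} if $\pi\circ\tau$ maps it onto $\sV$. It is then a non-abelian entanglement group, because it meets $\GL_2(\Z_p)$ in $\ker\tau$.

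\begin{lemma}\label{twist}
Let $G$ be maximal of nilpotent type, with $P,Q,\tau,\phi$ as in Theorem \ref{allgenera}. Suppose that $Q_2\subseteq R_\nu$ and that $\nu$ or $\nu^{-1}$ occurs in the restriction of $\phi$ to $Q_{\SL_2}$. Then, after composing $\tau$ with an automorphism of $\Pi$, the group $G$ is a non-degenerate $G(\nu,\tau,\eta)$.
\end{lemma}

\begin{proof}
The abelian group $Q/Q_{\SL_2}$ acts through a finite $2$-group on the non-zero space $\Hom_{Q_{\SL_2}}(\tau_\nu,\phi)$. Let $A$ be an eigenvector. As $\phi$ is irreducible, $A$ is invertible, and $\phi=(\eta\circ\det)\,A\tau_\nu A^{-1}$ for a character $\eta\colon\det Q\to\mu$. The matrix $A$ normalizes the image of $\Pi$ in $\PGL_2(\C)$, so it normalizes $\Pi$. Extend $\eta$ to $\Zh^\times$, trivially on $\Z_p^\times$. Then $G\subseteq G(\nu,A^{-1}\tau A,\eta)$. The larger group is non-degenerate because $\tau(G_p)$ is non-abelian, so the two groups are equal.
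\end{proof}

\begin{proposition}\label{nillist}
If $G$ is of nilpotent type, it is conjugate to a non-degenerate $G(\nu,\tau,\eta)$ as in Table \ref{tab2}, possibly without the condition on $\tau$ in row (a). All such groups have genus one.
\end{proposition}

\begin{proof}
Take for $p$ the largest prime in $\Sigma(G)$, and put $\zeta=\tau(-I)\phi(-I)=\pm1$. Then $\pm G$ is the fibered product over $\Lambda=\tau(P)\phi(Q)/\langle\zeta\rangle$, and we apply Lemma \ref{formula} to it. The elements $u_x$, $u_y$ and $t_x$ have trivial image. If $\zeta=-1$, then $f(\tau(s_x),\phi(s_y))=0$, since the two elements have different squares in $\Pi$. If $\zeta=1$, then $f(a,b)\le\frac12$ for non-central $a$. Moreover, some $\tau(s_x)$ is non-central in $\Pi$, because $\pi\tau(P_{\SL_2})$ has index at most $2$ in $\sV$. We will repeatedly use that $\phi(Q')=\{\pm1\}$.

Observe that Lemma \ref{twist} applies with $\nu=\nu_{12}$ whenever $d\le2$. Indeed, $Q_{\SL_2}$ then contains the kernel of $\nu_{12}$ on $\prod_{q\neq p}\SL_2(\Z_q)$. This kernel is generated by elements of order $3$, so $\phi|_{Q_{\SL_2}}$ is a sum of powers of $\nu_{12}$. One of these powers is odd, because $\nu_{12}^2=\sgn$ kills $Q'$.

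\smallskip\noindent\emph{Case 1: $p\in\{5,7\}$.} We have just seen that, for each $y$, not all $f(\tau(s_x),\phi(s_y))$ equal $1$. So Lemma \ref{small} gives $d\le2$, and we may take $X_Q=X(1)$ and $\phi=(\eta\circ\det)\tau_{\nu_{12}}$. Then
\[
\cE=\frac{d(P)}6-\frac{2e_3(P)}3-\frac{c(P)}2\quad(\zeta=-1),\qquad
\cE\ge\frac{d(P)}6-\frac{2e_3(P)}3-\frac{e_2(P)+c(P)}4\quad(\zeta=1).
\]
Both expressions are positive for all dihedral entries of Table \ref{tab3} except $(10,2,1,2)$, where $P=N_\ns(5)$. Modulo $5$, the commutator subgroup of this group is cyclic of order $6$ and contains $-I$. So $\tau(-I)=-1$ and $\zeta=1$. Thus $\cE\ge0$, with equality exactly when both $\tau(s_x)$ are conjugate to $\diag(i,-i)$. This is row (d).

\smallskip\noindent\emph{Case 2: $p=3$, so $\Sigma(G)=\{2,3\}$.} There are three choices for $P$.
\begin{itemize}
\item $P=N_\ns(3)$, of signature $(3,3,0,1)$. Here $\tau(-I)=1$, one $\tau(s_x)$ is $-1$, and the other two are non-central.
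\item $P=Q_8(3)$, of the same signature. Here $\tau(-I)=-1$, and the $\tau(s_x)$ represent the three classes of non-central elements of order $4$ in $\Pi$.
\item $P=N_\rs(3)$, of signature $(6,2,0,2)$. Here $\tau(-I)=-1$, and the two $\tau(s_x)$ lie in one such class.
\end{itemize}
Put $F_y=c(P)^{-1}\sum_xf(\tau(s_x),\phi(s_y))$. Then $F_y\le1$, and equality requires $P=N_\ns(3)$ and $\phi(-I)=1$. Lemma \ref{formula} becomes
\begin{equation}\label{three}
\frac{\cE}{c(P)}=\sum_{y\text{ of order }2}\frac{3-F_y}2+2(e_3+c)+\sum_{y\text{ a cusp}}\Big(1-\frac1{o_y}\Big)-6\le0 .
\end{equation}
The cusp widths of $X_Q$ are prime to $3$. This excludes $e_3+c=1$, since the only cusp would have width $3e_2-6$. It also excludes the signature $(4,0,1,2)$, since $\SL_2(\Z)$ would act on the cosets through $A_4$, with $T$ acting as a $3$-cycle. What remains is $d\le2$, which has been dealt with, and the following three possibilities.

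(i) \emph{$e_3+c=2$ and $e_2=2$.} Then \eqref{three} forces all $F_y=1$, all $o_y=1$ and $\zeta=1$. So $\phi$ defines a cover of $X_Q$ branched only at the two elliptic points of order $2$, and $\phi|_{Q_{\SL_2}}$ is the quadratic character ramified exactly there. The cusp widths of $X_G$ are three times those of $X_Q$, so by Lemma \ref{sigma}(2) one of the latter is even. Since $(d,c)$ is $(4,1)$ or $(6,2)$, they are all even. The character is therefore $\sgn$. But $\sgn$ kills $Q'$, a contradiction.

(ii) \emph{$X_Q=X_0(2)$.} We may assume $Q_2\subseteq\cI$. Put $s=TU^{-1}$, so that $s^2=-I$. The quadratic characters of $\cI_{\SL_2}$ extend to $\cI$ and so kill $Q'$. Hence $\phi(Q_{\SL_2})$ is not elementary abelian. If both $o_y$ exceeded $1$, then \eqref{three} would give $F_y=1$ and $\phi(T)^2=\phi(U)^2=\phi(s)^2=1$, and the image would be elementary abelian. So $\phi(T)$ or $\phi(U)$ is $\pm1$, and then $\phi(s)$ must have order $4$. Thus $\phi|_{Q_{\SL_2}}$ contains some $\nu_{xy}$ with $x+y$ odd, and Lemma \ref{twist} applies.

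(iii) \emph{$X_Q$ has signature $(6,0,0,3)$.} Then $X_Q$ is $X(2)$ or $X_0(4)$, and all $o_y=1$. So $\phi|_{Q_{\SL_2}}$ is a scalar quadratic character $\theta$, which is invariant under $Q$ and non-trivial on $Q'$.

For $X(2)$, the quadratic characters are those of $\Gamma(2)/\Gamma(4)\simeq\mathfrak{sl}_2(\F_2)$. The group $Q(2)$ is non-trivial, as otherwise $Q'$ would be trivial modulo $4$. If $3$ divides $|Q(2)|$, the only non-trivial invariant character is $\nu_{12}$. If $|Q(2)|=2$, we may assume $Q_2\subseteq\cI$. The invariant characters are then the restrictions of $1$, $\nu_{02}$, $\nu_{10}$ and $\nu_{12}$, and the first two kill $Q'$. For $X_0(4)$ we have $Q_2\subseteq\cI$, and conjugation by $\sm0120$ reduces us to the previous case. So there $\theta$ is the restriction of $\nu_{01}$ or $\nu_{21}$. In all cases Lemma \ref{twist} applies.

We may now take $Q_2=R_\nu$ and $\phi=(\eta\circ\det)\tau_\nu$. The curve $X_Q$ is $X(1)$ or $X_0(2)$. It has one elliptic point of order $2$, and
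\[
\cE/c(P)=\sum(1-1/o_y)-(1+F)/2 .
\]
If $P=N_\ns(3)$, then $\zeta=-1$, $F=0$ and the sum is $\frac12$, so $\cE=0$ for all four $\nu$. Otherwise $\zeta=1$ and $F\le\frac12$. The sum is then $\frac54$ for $\nu_{21}$ and $\frac34$ for the other $\nu$. So $\cE\ge0$, with equality exactly when $\nu\ne\nu_{21}$ and $F=\frac12$. The last condition always holds for $Q_8(3)$. For $N_\rs(3)$ it holds exactly when $\tau(P_{\SL_2})$ is diagonal.
\end{proof}

In each row of Table \ref{tab2}, the group listed under $\tau(P)$ is the only $2$-group quotient of $P$ whose commutator subgroup has order $2$. Its Frattini quotient is $\sV$. So a non-degenerate group projects onto $P$ and has $\Gamma_p=\tau(P)$.

\begin{lemma}\label{nondeglemma}
For $P$ as in Table \ref{tab2}, the group $G(\nu,\tau,\eta)$ is non-degenerate if and only if \eqref{nondeg} holds.
\end{lemma}

\begin{proof}
The group is the kernel of the character $\xi(g)=\eta(\det g)\tau_\nu(g_2)\tau(g_p)^{-1}\in\mu$ of
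\begin{equation}\label{A}
A=\{g:\ g_2\in R_\nu,\ g_p\in P,\ \pi\tau_\nu(g_2)=\pi\tau(g_p)\}.
\end{equation}
It is non-degenerate exactly when $\xi(A)=\xi(A_0)$, where $A_0=\ker(A\to\sV)$. Now
\[
\xi(A_0)=\eta(\Zh^\times)\cdot(\mu\cap\tau(P)),\qquad \xi(A)=\eta(\Zh^\times)\cdot(\mu\cap\tau_\nu(R_\nu)\tau(P)).
\]
For $p=3$ the first intersection has order $2$. The second has order $2$ if $\tau(P)=\tau_\nu(R_\nu)$, and order $4$ otherwise. For $p=5$ the two orders are $4$ and $8$.
\end{proof}

\subsection{Maximality}
A non-abelian entanglement group of genus at most one lies in a maximal one, whose genus is also at most one. To obtain the list in Theorem \ref{main}, it therefore suffices to find all inclusions $H\subseteq M$ between conjugates of the groups in Propositions \ref{dihlist} and \ref{nillist}. Since $H$ contains $\SL_2(\Z_q)$ for all but two primes $q$, we have $\Sigma(H)=\Sigma(M)$.

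\emph{Suppose $H$ is dihedral.} Then $M$ contains $-I\in\GL_2(\Z_2)$. As $\tau_\nu(-I)=-1$, the group $M$ is dihedral too. Only $\Sigma=\{2,5\}$ and $\Sigma=\{2,3\}$ occur more than once in Table \ref{tab1}. In the first case, neither of $S_4$ and $D_6$ contains the other. In the second, the map $\psi_3$ for $M$ extends the one for $H$. On the kernel of reduction modulo $3$, these maps are the linear forms $0$, $c$, $b-c$ and $a-d$, which are pairwise non-conjugate even up to sign. The two groups with the form $\pm c$ have the same index and different genera. So $H=M$.

\emph{Suppose $H=G(\nu,\tau,\eta)$ and $M$ is dihedral.} The group $H\cap\SL_2(\Z_2)=\ker\nu$ must be trivial modulo $2$, so $\nu=\nu_{10}$ and $p=3$. As $H$ contains the kernel of $\GL_2(\Z_3)\to\GL_2(\F_3)$, the group $M$ is conjugate to $G_6$. Both maps from $H$ to $S_3$ have images of order at most $2$. So $H$ lies in a conjugate of $G_6$ exactly when $\sgn$ agrees with $\det\bmod 3$ on $H$. These are characters of the quotient $\sV$ of $H$, with kernels $\langle\pi(W)\rangle$ and $\pi\tau(P_{\SL_2})$. They agree precisely in the case excluded in row (a).

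\emph{Suppose $H=G(\nu,\tau,\eta)$ and $M$ is conjugate to $G(\nu^*,\tau^*,\eta^*)$.} Then a conjugate of $\ker\nu^*$ contains $\ker\nu$. The group $\ker\nu_{12}$ is normal of index $4$ in $\SL_2(\Z_2)$. It contains none of the other three kernels, which have index $12$ and normalizer $\cI$. Among those three, only $\ker\nu_{10}$ is trivial modulo $2$, and only $\ker\nu_{01}$ contains a conjugate of $T$. So $\nu^*=\nu$, the conjugating element has its $2$-adic component in $R_\nu$, and we may absorb the conjugation into $(P^*,\tau^*)$.

Now $P\subseteq P^*$, and $\pi\tau^*=\pi\tau$ on $P$. This forces $P=P^*$: for $p=5$ the two groups are conjugate, and for $p=3$ the Frattini quotient of $P^*(3)$ is $\sV$. Hence $H\subseteq M\subseteq A$, with $A$ as in \eqref{A}. The quotient $A/H$ is a cyclic $2$-group. Its involution is represented by an element of $P'$ on which $\tau$ and $\tau^*$ equal $-1$. That element is not in $M$, so $H=M$.

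The last argument also shows that distinct families share no conjugacy class. To count them, note that $\pi\tau$ can be any of the six surjections $P\to\sV$. The condition in row (a) removes two of these when $\nu=\nu_{10}$, and the conditions in rows (c) and (d) leave two. The group $P$ is its own normalizer in (a) and (d), while its normalizer permutes the choices transitively in (b) and (c). This gives $22+3+3+2$ families. Each is infinite, since the level of $G(\nu,\tau,\eta)$ is divisible by every prime $q\nmid2p$ at which $\eta$ ramifies. This proves Theorem \ref{main} apart from its last sentence.

\section{Explicit models for modular curves}\label{sec:models}

We write $a\sim b$ when $a/b$ is a square. The character $\sgn$ corresponds to the discriminant $\Delta\sim j-1728$. The following $j$-maps over $\Q$ are taken from \cite[\S1]{Z1}:
\begin{align*}
X_0(3)&:\ j=27(t+1)(t+9)^3/t^3,& X_{N_\ns(3)}&:\ j=\gamma^3,\\
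X_{N_\ns(5)}&:\ j=\frac{5^3(t+1)(2t+1)^3(2t^2-3t+3)^3}{(t^2+t-1)^5},& X_{N_\rs(3)}&:\ \gamma=3(t+1)(t-3)/t .
\end{align*}
The last formula shows that the double cover $X_{N_\rs(3)}\to X_{N_\ns(3)}$ is given by $\sqrt{\gamma^2+12\gamma+144}$.

\begin{Theorem}\label{models}
The four curves of Theorem \ref{main}(1) that are defined over $\Q$ have the following equations and maps to the curves above.
\[
\begin{array}{c|l|l}
G_{10}^\ns&x^3-30(3w-5)x+30(3w-5)^2+400=0&t=-(w-1)(w-5)/(w^2-2w+5)\\
G_{18}^\rb&x^3=w^2+w&t=-w^2\\
G_{18}^\ns&x^3-9(w+2)x+3(w^2+6w+12)=0&\gamma=12-3w^2\\
G_{18}^\rs&x^3-9(w+1)x+3(w^2+6w+3)=0&t=-w^2
\end{array}
\]
All four are elliptic curves of rank zero.
\end{Theorem}

\begin{proof}
Let $Y\to X_{P_p}$ be the double cover on which $\ve_2=\ve_p$. Cubic covers of $Y$ with this discriminant character $\ve$ correspond to classes in $H^1(\Q(Y),\F_3(\ve))$ up to sign, and $X_G\to Y$ corresponds to $c_2+c_p$. If a cubic cover is totally ramified at a rational point, then its discriminant is $-3$ times a square in the completion at that point. Applied to the cubic cover of $X_{P_p}$ defined by $\psi_p$, this determines $\ve_p$ from its branch points.

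\emph{The group $G_{18}^\rb$.} Here $\Delta\sim3t$ and $\ve_3$ corresponds to $-3$, so $Y$ is given by $t=-w^2$, and the classes are Kummer classes. Up to inversion, $b/d$ corresponds to $j$, hence to $t+1$. The classes $c/a$ and $c_2$ come from $X_0(9)$ and $X_0(2)$. Their branch points and their rational cusps identify them with $(t+1)/t$ and $(1+w)/(1-w)$. So $X_G$ is obtained from the cube root of a monomial in $w$, $1+w$ and $1-w$. It is branched at $0$ and $\infty$ and, having genus one, at exactly one of $\pm1$. Changing the sign of $w$ if necessary gives the equation.

\emph{The groups $G_{18}^\ns$ and $G_{18}^\rs$.} In the second case we use $t\mapsto-3/t$ to arrange that $\psi^\rs$ ramifies at $t=\infty$. Then $\ve_3$ corresponds to $-3(\gamma^2+12\gamma+144)$, respectively $-3(t^2-6t-3)$. So $Y$ is the stated $w$-line. The cover $X_G\to Y$ is totally ramified at $\infty$ and has discriminant $-3q(w)$, where
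\[
q(w)=w^4+2aw^2+b,\qquad(a,b)=(-6,48),\text{ respectively }(3,-3).
\]
By Riemann--Roch, $X_G$ has an equation $x^3+(\alpha w+\beta)x+\kappa(w^2+lw+m)=0$. Comparing discriminants gives
\[
q=(w^2+lw+m)^2+4(\alpha w+\beta)^3/(27\kappa^2).
\]
If $\alpha=0$, then $l=0$, and the cover descends to a cover of $X_{P_3}$ with the branching of $\psi_3$. Its class would be $\pm c_3$, which is not $c_2+c_3$. So $q=(w^2+lw+m)^2-2l(w+n)^3$ with $l\neq0$. Equating coefficients gives $m=3n^2$ and $2ln^3=m^2-b$, and shows that $z=n^2$ is a root of $3z^4+8az^3+6bz^2-b^2$. In the two cases this quartic is
\[
3(z-4)\big((z-4)^3+256\big),\qquad 3(z-1)(z^3+9z^2+3z+3).
\]
The cubic factors have no rational roots. Up to the sign of $w$ we get $n=2$, respectively $n=1$, and $l=6$. Rescaling $x$ gives $(\alpha,\kappa)=(-9,3)$.

\emph{The group $G_{10}^\ns$.} On $X_{N_\ns(5)}$ we have
\[
j-1728=(8t^2-12t+7)(28t^4-34t^3-63t^2-36t-27)^2/(t^2+t-1)^5 .
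\]
The cubic cover defined by $\psi_5$ is totally ramified at $t=-1$, so
\begin{equation}\label{eps5}
\ve_5\text{ corresponds to }-(8t^2-12t+7).
\end{equation}
Thus $Y$ is the conic $y^2=1-t-t^2$, with the stated parameter $w$. In terms of $v=3w-5$, the discriminant is $-3q(v)$ with $q(v)=(3v^2+40)^2-40v^3$. Having genus one, $X_G\to Y$ is totally ramified at exactly one point. This is one of the elliptic points $w=0,\infty$, and using $w\mapsto5/w$ we may take it to be $\infty$.

The cubic in the statement has the same discriminant and the same branching. With suitable signs, the two classes therefore differ by a class that is unramified on the curve $C\colon y^2=-3q(v)$. A non-zero difference would give a geometrically connected \'etale $\Z/3\Z$-cover of $C$ over $\Q$, and hence a copy of $\mu_3$ in its Jacobian. But $C$ has good reduction at $7$ and $\#C(\F_7)=10$. So the classes agree.

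The minimal Weierstrass equations of the four curves have coefficients
\[
[1,1,1,-13,-219],\quad[0,0,1,0,0],\quad[1,-1,1,-56,-161],\quad[1,-1,1,25,1],
\]
and conductors $50$, $27$, $162$, $162$. All have rank zero \cite{Cr}.
\end{proof}

The curves $y^2=x^3\pm1$ also have rank zero. Since $\Delta\sim j-1728$, it follows that
\begin{equation}\label{cube}
\text{only finitely many rational cubes $j$ belong to elliptic curves with }\Delta\sim\pm3 .
\end{equation}

For a curve $E\colon y^2=x(x^2+Ax+B)$ with $2$-adic image in $\cI$, three quadratic characters of $\cI$ will be needed. Let $\chi=\det\bmod4$, and let $\sigma_1=\sgn$ and $\sigma_2$ be the extensions of $\nu_{20}$ and $\nu_{02}$ that are trivial on diagonal matrices. The kernel of $\sigma_2$ defines $X_0(4)$. So $\chi$, $\sigma_1$, $\sigma_2$ correspond to the square classes of $-1$, $\Delta\sim A^2-4B$ and $B$. The class of $B$ is that of the discriminant of the $2$-isogenous curve, which has the same $3$-torsion as $E$. Hence \eqref{cube} also holds with $B$ in place of $\Delta$.

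\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that a group in part (2) has surjective determinant. Then $P\neq Q_8(3)$. Also $\tau(P_{\SL_2})$ is not diagonal, since otherwise the quadratic characters of conductors $4$ and $p$ would agree on its determinants. So we are in row (a), and every curve that it parametrizes has $j$ a cube and has $\Delta\sim\pm3$ or $B\sim\pm3$. Now apply \eqref{cube}. The groups in part (1) are covered by Theorem \ref{models}.
\end{proof}

\section{An application to elliptic curves over $\Q$}\label{sec:Q}

Let $E/\Q$ be a non-CM curve and $G=\rho_E(G_\Q)$. This group is open \cite{Se} and has surjective determinant. By the Kronecker--Weber theorem, $G'=G_{\SL_2}$. We identify quadratic characters of $G$ with classes in $\Q^\times/\Q^{\times2}$.

If $E$ is given by $y^2=x(x^2+Ax+B)$ and $r=(A^2-4B)/B$, then $j=256(r+1)^3/r$ and $A^2=(r+4)B$. So $j$ is a cube exactly when $r=4u^3$ with $u\in\Q$. In that case $j=J(u)$ and $\gamma=4(4u^3+1)/u$, and
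\begin{equation}\label{classes}
B\sim u^3+1,\qquad\Delta\sim u(u^3+1),\qquad\gamma^2+12\gamma+144=\frac{16(4u^2+2u+1)^2}{u^2}\,(u^2-u+1).
\end{equation}
The curves $y^2=\pm3u(u^2-u+1)$ have conductors $144$ and $72$, and have rank zero \cite{Cr}. So
\begin{equation}\label{split}
\text{only finitely many }u\sim\pm3\text{ have }u^2-u+1\sim1 .
\end{equation}

\subsection{Commutator forms at the prime $2$}
Put $k=\diag(1,-1)$, $h=\diag(1,5)$, $s_1=TU^{-1}$ and $s_2=T^{-1}U$. Note that $s_1^2=s_2^2=-I$. For quadratic characters $\alpha,\beta$, viewed additively, $\alpha\wedge\beta$ is the form $\alpha(x)\beta(y)+\alpha(y)\beta(x)$.

\begin{lemma}\label{forms}
\begin{enumerate}
\item The only non-zero commutator form on $\GL_2(\Z_2)$ is $\chi\wedge\sgn$. The commutator forms on $\cI$ are exactly the elements of $\bigwedge^2\langle\chi,\sigma_1,\sigma_2\rangle$.
\item Let $Q\subset\cI$ have index $2$, with $Q_{\SL_2}=\ker\nu_{22}$. Let $\omega$ be a commutator form of rank $2$ on $Q$ such that $\omega(T^2,s_1)=1$ and $s_1\equiv s_2$ modulo the radical. Then $Q=\ker\sigma_1\sigma_2$, and $h$ lies in the radical.
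\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the homomorphism defining the form.

(1) Both groups are generated by $k$, $h$ and triangular unipotent matrices $x$. The commutator $[k,x]$ is $x^{-2}$, and $[h,x]$ is a $2$-adic power of $x^4$. So $c([h,x])=0$, and $h$ is in the radical. The quadratic characters killing $h$ are $\langle\chi,\sgn\rangle$ and $\langle\chi,\sigma_1,\sigma_2\rangle$ in the two cases, so no other forms occur.

Conversely, the maps $\tau_\nu$ supply $\chi\wedge\sigma_1$ and $\chi\wedge\sigma_2$. Conjugation on $\SL_2(\Z/4\Z)/\{\pm I\}\simeq S_4$ maps both $\cI$ and $\cI_{\SL_2}$ onto $D_4\subset\operatorname{Aut}(S_4)$. This supplies a third form, which is independent of the first two because it is non-zero on $\cI_{\SL_2}$.

(2) We have $Q=\ker(\sigma_1\sigma_2\cdot\theta\circ\det)$ for a quadratic character $\theta$ of $\Z_2^\times$. Suppose $\theta(5)=-1$. Then $Q$ contains $hT$ and one of $k$, $kh$. Their commutator is $T^2$ raised to a unit power. So $T^2\in Q'$, contrary to $\omega(T^2,s_1)=1$.

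Suppose $\theta(5)=1$ and $\theta(-1)=-1$. Then $Q$ contains the involutions $kT^{\pm1}$ and $kU^{\pm1}$. We have $kT\cdot kU=s_2$ and $kT^{-1}\cdot kU^{-1}=s_1$, so both pairs have commutator $-I$. Hence $\omega(kT,s_2)=c(-I)=\omega(kT^{-1},s_1)$. This gives $\omega(T^2,s_1)=0$, again a contradiction.

So $\theta=1$ and $k,h\in Q$. As in (1), $\omega(h,T^2)=0$. The identity $s_1U^2=T^2s_2$ shows that $T^2\equiv U^2$ modulo the radical. From $hs_1h^{-1}=T^{-4/5}s_1U^{-4}$ we get
\[
\omega(h,s_1)=c(T^4)+c(U^4)=\omega(k,T^2)+\omega(k,U^2)=0 .
\]
The elements $T^2$ and $s_1$ generate $Q$ modulo the radical, so $h$ lies in the radical.
\end{proof}

\subsection{Seven infinite families}
We prove Theorem \ref{overQ}(1). Suppose first that $G\subseteq G_m$ with $m\in\{6,10,18\}$. Then $\Q(E[2])\subseteq\Q(E[m/2])$, and $\Delta\sim-3$, $5$, $-3$ respectively. So the entanglement is non-abelian unless $E$ has a rational point of order $2$. In that case $\psi_p(G_p)$ has order $2$, which leaves finitely many $j$:
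\begin{itemize}
\item For $m=6$, the invariant $j$ is a cube, and \eqref{cube} applies.
\item For $m=18$, the curve has a cyclic $9$-isogeny. A $3$-isogenous curve then has diagonal image modulo $3$, and \eqref{cube} applies to that curve.
\item For $m=10$, we have $G_5\subseteq N_\rs(5)$ and $\Delta\sim5$. The curve $X_{N_\rs(5)}$ has signature $(15,3,0,3)$, so this condition defines a double cover with six branch points, which has genus two.
\end{itemize}

Next let $j(E)=J(u)$ with $u$ or $1/u$ equal to $u_\pm(t)$. The number $u_\pm(t)$ is $\pm3$ times a square, and $1+u_\pm(t)$ is a square. So $u\sim\pm3$ and $u+1\in\langle-1,3\rangle$. We may assume $G_2\subseteq\cI$ and $G_3\subseteq N_\ns(3)$. The quadratic characters of $N_\ns(3)$ give the classes generated by $-3$ and by the positive number $u^2-u+1$. By \eqref{split}, these two classes are independent for all but finitely many $u$. Then $G(3)$ is the full normalizer, and its quotient $D_4$ gives a non-zero homomorphism $c_3\colon G_3'\to\F_2$ with commutator form $(-3)\wedge(u^2-u+1)$.

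By \eqref{classes}, both classes lie in $\langle-1,\Delta,B\rangle$. So Lemma \ref{forms}(1) gives $c_2\colon\cI'\to\F_2$ whose commutator form has the same pullback to $G$. Hence $c_2+c_3$ vanishes on $G'=G_{\SL_2}$. It does not vanish on $G_3'$, so $G_3'\not\subseteq G$ and $3\in\Sigma(E)$. \qed

\subsection{There are no other families}
We prove Theorem \ref{overQ}(2). Call a level \emph{$N$-smooth} if its prime factors are at most $N$. After discarding finitely many $j$-invariants, we may assume that
\begin{equation}\label{generic}
X_H(\Q)\text{ is infinite for every open group $H\supseteq G$ of $N$-smooth level.}
\end{equation}
To see this we argue as in \cite{Z2}. Consider open subgroups of $\prod_{p\le N}\GL_2(\Z_p)$ that contain $-I$ and have surjective determinant. Those with infinitely many rational points have genus at most one, hence bounded index, so they are finite in number. Each has finitely many maximal open subgroups, since its Frattini subgroup is open. Any group with finitely many rational points lies in one of these maximal subgroups that also has finitely many rational points. This justifies \eqref{generic}.

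Apply Proposition \ref{relations} to $G$. In cases (1) and (2), the relations given there define a non-abelian entanglement group of $N$-smooth level containing $G$. Enlarge it to a maximal one. By \eqref{generic}, Theorem \ref{main} and the genus zero list, this group is $G_6$, $G_{10}$ or $G_{18}$. So $j(E)\in\mathcal J$.

Suppose that case (3) holds. Let $p$ be the largest prime in $\Sigma$, let $P$ be the preimage of $\ol G_p$, and let $Q$ be generated by $-I$ and the projection of $G$ to the primes of $\Sigma\setminus\{p\}$. The form $\omega=\sum_{q\ne p}\omega_q$ on $Q$ agrees with $\omega_p$ on $G$. So it has rank $2$. The characters of $Q$ modulo the radical and the quadratic characters of $\ol G_p$ therefore give the same subgroup $L\subset\Q^\times/\Q^{\times2}$, of order $4$.

The group $L$ contains $p^*=(-1)^{(p-1)/2}p$. Let $\alpha$ be the corresponding character of $Q$. It is non-trivial on $Q_{\SL_2}$, because $\det G=\Zh^\times$. So it defines a connected double cover $Y\to X_Q$. Choose a second generator of $L$, given by characters $\beta$ of $Q$ and $\beta_p$ of $P$. Matching the two pairs of characters defines a group of $N$-smooth level containing $G$. Geometrically, its curve is the double cover of $X_P\times_{X(1)}Y$ defined by $\beta\beta_p$. By \eqref{generic} it has genus at most one. It is ramified over cusps of both $X_P$ and $Y$, so these two curves have genus zero. In particular $p\le7$.

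\smallskip\noindent\emph{The case $p\ge5$.} By Lemma \ref{small} with $\Lambda=1$, the curve $Y$ has degree at most $3$, and hence degree $2$. So $\Sigma=\{2,p\}$ and $Q=\GL_2(\Z_2)$. The double cover $X_P\times_{X(1)}Y\to X_P$ has $e_2(P)+c(P)$ branch points, and this number is at most $4$. Table \ref{tab3} gives $P=N_\ns(5)$. By Lemma \ref{forms}(1) we have $-1\in L$, so $L=\langle-1,5\rangle$. But by \eqref{eps5}, $L$ contains
\[
-(8t^2-12t+7)=-\tfrac12\big((4t-3)^2+5\big)
\]
for some $t\in\Q$. In $\Q_5$ this is $2$ or $10$ times a square, a contradiction.

\smallskip\noindent\emph{The case $p=3$.} Now $Q=\pm G_2$, the group $P$ is $N_\ns(3)$ or $N_\rs(3)$, and $j$ is a cube. Inequality \eqref{three} holds for the signature of $Y$, with $\Lambda=\{\pm1\}$ and
\[
F_y=\#\{x:\beta_3(s_x)=\beta(s_y)\}/c(P).
\]
Here $F_y\le2$, and equality requires $P=N_\ns(3)$ and $\beta(s_y)=-1$. The number $e_3(Y)$ is even, and $e_3(Y)+c(Y)=1$ is impossible as before. So $Y$ has signature $(2,0,2,1)$, $(6,0,0,3)$, $(6,2,0,2)$ or $(12,4,0,2)$, and in the last case all $F_y=2$. Accordingly $X_Q$ has degree $1$, $3$ or $6$.

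\emph{Degree $1$.} Here $Q=\GL_2(\Z_2)$ and $L=\langle-1,\Delta\rangle$. So $\Delta\sim\pm3$, and \eqref{cube} leaves finitely many $j$.

\emph{Degree $3$.} Here $Q=\cI$ and $-3\in L\subseteq\langle-1,\Delta,B\rangle$. Apart from finitely many $j$, neither $\Delta$ nor $B$ is $\pm3$ times a square. So $u\sim\Delta B\sim\pm3$. The class of $u^2-u+1$ is trivial if $P=N_\rs(3)$ and lies in $L$ otherwise. By \eqref{classes}, one of $u^2-u+1$ and $u+1$ therefore lies in $\langle-1,3\rangle$.

The group $\langle-1,3\rangle$ injects into $\Q_3^\times/\Q_3^{\times2}$. As $u$ has odd $3$-adic valuation, $u^2-u+1$ is a $3$-adic square. So the first alternative occurs finitely often, by \eqref{split}. In the second alternative, let $u_0$ be whichever of $u$ and $1/u$ has positive valuation. Then $1+u_0$ lies in $\langle-1,3\rangle$ and is a $3$-adic square, so it is a square. Writing $u_0=\pm3v^2$ and parametrizing the conic $w^2=1\pm3v^2$, we get $u_0=u_\pm(t)$ for some $t\in\Q$. Thus $j(E)\in\mathcal J$.

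\emph{Degree $6$.} Here $X_Q$ has signature $(6,2,0,2)$, so it is the double cover of $X_0(2)$ branched at both cusps. Thus $Q$ has index $2$ in $\cI$ and $Q_{\SL_2}=\ker\nu_{22}$. The character $\alpha$ ramifies exactly at the two cusps, and $\beta$ ramifies at both elliptic points. That is,
\[
\alpha(T^2)=-1,\qquad\alpha(s_1)=\alpha(s_2)=1,\qquad\beta(s_1)=\beta(s_2)=-1 .
\]
By Lemma \ref{forms}(2), $Q=\ker\sigma_1\sigma_2$, and $\alpha$ and $\beta$ kill $h$. So $X_Q$ has the parameter $\rho=\sqrt r$, the number $u$ is a square, and $\alpha$ corresponds to $\lambda\rho$ for a constant $\lambda\in\Q^\times$.

To find $\lambda$, take the Tate curve over $\bigcup_n\Q((q^{1/2^n}))$. Its $2$-adic image consists of the matrices $\diag(d,1)$, and it has $\rho=\pm16q^{1/2}(1+O(q))$. Since $\alpha$ kills $h$ and the scalars, it restricts to $1$ or $\chi$ on this image. Hence $\lambda\sim\pm1$.

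For the curve $E$ this gives $\rho\sim\pm3$. From $4u^3=\rho^2$ we get $u=36z^4$ with $z\in\Q$. The character $\beta\sigma_1$ is unramified at the elliptic points and kills $h$, so it lies in $\langle\alpha,\chi\rangle$. Since $L=\langle-3,u^2-u+1\rangle$, it follows from \eqref{classes} that $u+1\in\langle-1,3\rangle$. But $36z^4+1$ is a $3$-adic square, so it is a square. The curve $w^2=36z^4+1$ is isogenous to $y^2=x^3-9x$, which has rank zero because $3$ is not a congruent number. So this case contributes finitely many $j$, and part (2) is proved.

Finally, Serre's uniformity conjecture asserts that $G(p)=\GL_2(\F_p)$ for all $p$ beyond a bound independent of $E$. By Lemma \ref{sigma}(3), it implies that one value of $N$ serves for all $E$. This completes the proof of Theorem \ref{overQ}. \qed

\begin{remark}
The value $u_+(1)=3$ gives the curve $y^2=x^3+28x^2+7x$, with $j=(436/3)^3$ and $u^2-u+1=7$. It has a non-abelian entanglement although its $2$-division field is quadratic. The four new families cannot be seen at any fixed level. Indeed, their members have a rational point of order $2$, so only finitely many of their $j$-invariants come from $G_6$, $G_{10}$ or $G_{18}$. By \eqref{generic} and Theorem \ref{main}, for each $N$ only finitely many of these $j$-invariants have a non-abelian entanglement at an $N$-smooth level.
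\end{remark}

\end{document}
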